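\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Classical limit for finite-energy data]{Classical limit of the relativistic Vlasov-Maxwell-Landau system for arbitrary finite-energy data}
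\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We justify the limit $c\to\infty$ from the relativistic Vlasov-Maxwell-Landau system to the Vlasov-Poisson-Landau system in a periodic box, for all initial data of finite energy and entropy and for arbitrary masses and charges. Along subsequences, the distribution functions converge strongly to a global renormalized solution of the limit system, which receives none of the energy initially carried by light waves. As long as the limit system has a smooth solution, of any size, every family of renormalized solutions converges to it. For smooth fields the rate is $1/c$, which is optimal. If the smooth solution relaxes to a Maxwellian at rest and no light waves are present, the convergence is uniform on the whole time axis. The limit was previously known only for small smooth perturbations of equilibrium with specially prepared fields.
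\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hot dilute plasma is governed by the relativistic Vlasov-Maxwell-Landau (RVML) system. When its particles are much slower than light, one works instead with the Vlasov-Poisson-Landau (VPL) system. Nothing in this replacement refers to thermal equilibrium: it is used for beams and for strongly inhomogeneous plasmas, and it is expected to remain correct when light waves cross the plasma.

The replacement was first justified by Cao, He, Lei and Xiao \cite{CHLX}. Their data are small smooth perturbations of a Maxwellian. Moreover, up to errors $O(c^{-3})$, the initial magnetic field is constant and the initial electric field is curl free. In this paper we remove the smallness, the smoothness and the preparation of the fields.

There are two obstacles. First, large solutions are not known to remain smooth. One has to use weak solutions, for which neither the work $E\cdot j$ of the field nor the collision integral is defined. Second, light waves on a torus oscillate at frequencies of order $c$ without dispersing, and they may carry most of the energy. The proof has three ingredients:

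$\bullet$ a compactness theorem for the collision operator that is uniform in $c$;

$\bullet$ a modulated energy, quadratic in small deviations and linear in large ones, in which all undefined terms cancel by conservation of energy;

$\bullet$ a separation of the light waves from the plasma, in which the Gronwall constant does not depend on the amplitude of the waves.

\subsection{Related Works}

\subsubsection{Non-relativistic equations}
Guo \cite{Guo} constructed global smooth solutions of the VPL system near a Maxwellian. For large data, Guillen and Silvestre \cite{GS} proved global regularity for the spatially homogeneous Landau equation; for its relaxation see \cite{CDH}. In the inhomogeneous case, the global theory for general data is that of renormalized solutions with a defect measure, due to Lions \cite{Lions1} and Villani \cite{Villani}; see also \cite{AV}, and \cite{AS} for the coupling of the Boltzmann equation with Maxwell's equations. Our notion of solution and the scheme of Section \ref{sec3} come from \cite{Lions1,Villani}.

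\subsubsection{Relativistic equations}
Strain and Guo \cite{SG} solved the RVML system near equilibrium and computed the divergences of its kernel. Far from equilibrium, Strain and Taskovi\'c \cite{ST} extended the entropy dissipation estimate of Desvillettes \cite{Des} to the relativistic kernel and obtained homogeneous weak solutions. Conditional regularity without fields is proved in \cite{HSTT}. Without collisions, weak solutions go back to DiPerna and Lions \cite{DL}, and global regularity for one species in $\R^3$ is the subject of the recent preprint \cite{OA}.

\subsubsection{The classical limit}
For the Vlasov-Maxwell system the limit was proved for smooth solutions in \cite{AU,Degond,Schaeffer}, for long times near stable equilibria in \cite{HNR}, and for weak solutions under uniform macroscopic bounds in \cite{BH}. For the relativistic Boltzmann equation see \cite{Calogero,Strain,COWX}. With both collisions and fields, the results we know are perturbative: \cite{JLZ} and \cite{CHLX} work near a global Maxwellian, and \cite{WXZ} near a Hilbert expansion.

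Our stability estimate belongs to the relative entropy and modulated energy methods of Dafermos \cite{Daf} and Brenier \cite{Brenier}. Lions \cite{Lions2} compared weak and strong solutions of the Boltzmann equation in $L^1$. Fischer \cite{Fischer} adapted a relative entropy to renormalized solutions of reaction-diffusion systems by modifying it at large densities.

\subsection{The RVML system and the VPL system}
Consider finitely many species $a$, with masses $m_a>0$, charges $e_a\in\R$ and collision constants $\kappa_{ab}=\kappa_{ba}>0$. Let $x\in\T^3$, and let $p\in\R^3$ be the momentum per unit rest mass. For $c\in[1,\infty]$ put
\[
\gamma=\sqrt{1+|p|^2/c^2},\qquad v=\frac p\gamma,\qquad \omega=1+\frac{|p|^2}{1+\gamma}.
\]
Thus $\omega-1$ is the kinetic energy per unit mass. With $\jp p=\sqrt{1+|p|^2}$, we have
\begin{equation}\label{omega}
\nabla\omega=v,\qquad |\nabla^2\omega|\lesssim1,\qquad \jp p\le\omega\le\jp p^2,\qquad |p||v|\le2\omega .
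\end{equation}

\subsubsection{The RVML system}
For $c<\infty$ the unknowns $F=(F_a)$ and $Y=(E,B)$ satisfy
\begin{equation}\label{RVML}
\begin{aligned}
&\cT_aF_a:=\pa_tF_a+v\cdot\nabla_xF_a+\frac{e_a}{m_a}\Big(E+\frac vc\times B\Big)\cdot\nabla_pF_a=C_a(F),\\
&\pa_tE-c\curl B=-j[F],\qquad \pa_tB+c\curl E=0,\\
&\dv E=\sum_ae_a\int F_a\dd p,\qquad \dv B=0,
\end{aligned}
\end{equation}
where $j[F]=\sum_ae_a\int vF_a\dd p$ and
\[
C_a(F)=\sum_b\frac{\kappa_{ab}}{m_a}\nabla_p\cdot\int\Phi(p,q)\Big(\frac{\nabla_p}{m_a}-\frac{\nabla_q}{m_b}\Big)F_a(p)F_b(q)\dd q .
\]
Write $\gamma',v'$ for $\gamma(q),v(q)$. The Belyaev-Budker kernel is
\begin{equation}\label{kernel}
\begin{gathered}
\Phi=\frac{r^2}{s^3}\,\frac{S}{\gamma\gamma'},\qquad r=\gamma\gamma'-\frac{p\cdot q}{c^2},\qquad s=c\sqrt{r^2-1},\\
S=s^2I-p\otimes p-q\otimes q+r(p\otimes q+q\otimes p).
\end{gathered}
\end{equation}

\subsubsection{The VPL system}
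For $c=\infty$ we have $\gamma=r=1$ and $v=p$, and we set $s=|p-q|$. Then \eqref{kernel} is the Landau-Coulomb kernel. Let $\cP$ be the orthogonal projection of $L^2(\T^3)$ onto curl-free fields, constants included. The VPL system is
\begin{equation}\label{VPL}
\begin{aligned}
&\cT_aF_a:=\pa_tF_a+p\cdot\nabla_xF_a+\frac{e_a}{m_a}E\cdot\nabla_pF_a=C_a(F),\\
&\curl E=0,\qquad \pa_tE=-\cP j[F],\qquad \dv E=\sum_ae_a\int F_a\dd p .
\end{aligned}
\end{equation}
In this case $Y$ stands for $E$. Note that $E$ is a Coulomb field plus a spatial mean, which is driven by the mean current.

\subsection{Reformulation}
For a family $h=(h_b)$ of functions of $p$, set
\begin{gather*}
A_a[h]=\sum_b\frac{\kappa_{ab}}{m_a^2}\int\Phi\,h_b(q)\dd q,\qquad
V_a[h]=-\sum_b\frac{\kappa_{ab}}{m_am_b}\int(\dv_q\Phi)\,h_b(q)\dd q,\\
Q_a[h]g=\dv_p\big(A_a[h]\nabla_pg-V_a[h]g\big).
\end{gather*}
Then $C_a(F)=Q_a[F]F_a$. We call a family $F\ge0$ \emph{regular} if $F_a\in L^1(\R^3)$ and $f_a=\sqrt{F_a}\in H^1_\loc(\R^3)$ for all $a$. Its density and entropy dissipation are
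\[
\rho=\sum_a\int F_a\dd p,\qquad \cD(F)=2\sum_{a,b}\kappa_{ab}\iint\Gamma_{ab}\cdot\Phi\Gamma_{ab}\dd p\dd q,
\]
where $\Gamma_{ab}=m_a^{-1}f_b(q)\nabla f_a(p)-m_b^{-1}f_a(p)\nabla f_b(q)$.

A \emph{renormalization} is a smooth function $\Theta(t,x,p,\xi)$ of $t\ge0$, $x\in\T^3$, $p\in\R^3$ and $\xi\ge0$ that is compactly supported in $(t,p)$, concave in $\xi$, and satisfies $\Theta_\xi=0$ for large $\xi$. The model case is $\varphi(\xi)\psi(t,x,p)$ with $\varphi$ concave and $\psi\ge0$. For regular $F$ put
\begin{equation}\label{Cform}
\cC_a(F;\Theta)=-\int\big(A_a[F]\nabla F_a-V_a[F]F_a\big)\cdot\nabla_p\big[\Theta_\xi(t,x,p,F_a(p))\big]\dd p .
\end{equation}
By Lemma \ref{lemC} this is well defined and bounded below by $-C_\Theta\rho$. In expressions such as $(\cT_a\Theta)(F_a)$, derivatives are taken at fixed $\xi$, and then $\xi=F_a$ is inserted.

Initial data are \emph{admissible} if $F_0\ge0$, $F_{a,0}(\jp p^2+|\log F_{a,0}|)\in L^1$, $Y_0\in L^2$, and the constraints in \eqref{RVML} or \eqref{VPL} hold.

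\begin{definition}\label{def}
Let $c\in[1,\infty]$. A \emph{renormalized solution} with admissible data $(F_0,Y_0)$ is a pair $(F,Y)$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] $F\ge0$, $F_a(\omega+|\log F_a|)\in L^\infty_tL^1_{x,p}$, $Y\in L^\infty_tL^2_x$, and $F(t,x,\cdot)$ is regular for almost every $(t,x)$.
\item[(ii)] The field equations and the continuity equations $\pa_t\int F_a\dd p+\dv\int vF_a\dd p=0$ hold in distributions, with their initial values.
\item[(iii)] For every species and every renormalization,
\begin{equation}\label{ren}
\iint\Theta|_{t=0}(F_{a,0})\dd p\dd x+\int_0^\infty\!\!\int\Big(\int(\cT_a\Theta)(F_a)\dd p+\cC_a(F;\Theta)\Big)\dd x\dd t\le0 .
\end{equation}
\item[(iv)] For almost every $t$,
\begin{align}
\sum_am_a\iint\omega F_a(t)+\frac12\|Y(t)\|^2&\le\sum_am_a\iint\omega F_{a,0}+\frac12\|Y_0\|^2,\label{energy}\\
\sum_a\iint F_a\log F_a(t)+\int_0^t\!\!\int\cD(F)&\le\sum_a\iint F_{a,0}\log F_{a,0}.\label{entropy}
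\end{align}
\end{enumerate}
A \emph{strong solution} on $[0,T]$ is a smooth solution with $F\ge0$ such that all derivatives of $F$ decay faster than any power of $|p|$, uniformly in $(t,x)$.
\end{definition}

The inequality sign in \eqref{ren} is the defect measure of \cite{Villani}.

\subsection{Notations}
The norm of $L^2(\T^3)$ is $\|\cdot\|$. Constants, including those implicit in $\lesssim$, may depend on $m_a,e_a,\kappa_{ab}$. Except in Section \ref{secapp}, they never depend on $c$. We write $z=p-q$ and $\mu=\jp p^{-10}$. Distribution functions are compared in the metric
\[
d(F,g)=\Big(\sum_a\iint\omega\,\frac{|F_a-g_a|^2}{\mu+|F_a-g_a|}\dd p\dd x\Big)^{1/2}.
\]
By the Cauchy-Schwarz inequality,
\[
d(F,g)^2\le\sum_a\iint\omega|F_a-g_a|\lesssim d(F,g)+d(F,g)^2 .
\]

\subsection{Main results}
Let $(F_0,E_0,B_0)$ be admissible for \eqref{RVML}. We consider admissible data $(F_0^c,Y_0^c)$ such that, as $c\to\infty$,
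\begin{equation}\label{H}
\sum_a\iint\jp p^2|F^c_{a,0}-F_{a,0}|+\|Y_0^c-Y_0\|\to0,\qquad
\sum_a\iint F^c_{a,0}\log F^c_{a,0}\to\sum_a\iint F_{a,0}\log F_{a,0}.
\end{equation}
In particular, the data may be independent of $c$. The \emph{radiation field} $Y^\rad=(E^\rad,B^\rad)$ is the solution of the vacuum Maxwell equations, with light speed $c$, starting from $((I-\cP)E_0,B_0)$.

\begin{theorem}[Classical limit for arbitrary data]\label{thm1}
For every $c\in[1,\infty)$ and all admissible data, the RVML system has a renormalized solution. Assume \eqref{H}, and let $(F^c,E^c,B^c)$ be any renormalized solutions with data $(F_0^c,Y_0^c)$. Then every sequence $c\to\infty$ has a subsequence along which, for all $T>0$,
\begin{itemize}
\item $F^c\to F$ strongly in $L^1((0,T)\times\T^3\times\R^3)$;
\item $E^c\rightharpoonup E$ and $B^c\rightharpoonup|\T^3|^{-1}\int B_0$ weakly-$*$ in $L^\infty_tL^2_x$;
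\item $c\curl B^c\to(I-\cP)j[F]$ in distributions.
\end{itemize}
The limit $(F,E)$ is a renormalized solution of the VPL system with data $(F_0,\cP E_0)$.
\end{theorem}

For a strong solution $(F^\infty,E^\infty)$ of \eqref{VPL}, let $j^\infty$ be its current. Its Biot-Savart field $B^1$ is the mean-free solution of $\curl B^1=(I-\cP)j^\infty$, $\dv B^1=0$.

\begin{theorem}[Convergence to a strong solution of any size]\label{thm2}
Suppose that the VPL system has a strong solution $(F^\infty,E^\infty)$ on $[0,T]$ with data $(F_0,\cP E_0)$. Let $(F^c,E^c,B^c)$ be any renormalized solutions of the RVML system with data $(F^c_0,Y^c_0)$, and set
\[
\Delta^c=\esssup_{0\le t\le T}\Big(d(F^c,F^\infty)+\|E^c-E^\infty-E^\rad\|+\|B^c-B^\rad\|\Big).
\]
\begin{enumerate}
\item[(i)] If \eqref{H} holds, then $\Delta^c\to0$ as $c\to\infty$.
\item[(ii)] If $E_0$ and $B_0$ are smooth, then for all $c\ge1$,
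\[
\Delta^c\le C\Big(\frac1c+d(F_0^c,F_0)+\|Y_0^c-Y_0\|\Big).
\]
\item[(iii)] If $(F_0^c,E_0^c,B_0^c)=(F_0,\cP E_0,B^1(0)/c)$, then
\[
\esssup_{0\le t\le T}\Big(d(F^c,F^\infty)+\|E^c-E^\infty\|+\|B^c-B^1/c\|\Big)\le\frac C{c^2}.
\]
\end{enumerate}
The constants depend on $T$, on the strong solution and, in \textup{(ii)}, on $E_0$ and $B_0$.
\end{theorem}

Given constants $\alpha_a\in\R$ and $\beta>0$, let $M_a^c=\exp(\alpha_a-\beta m_a\omega)$. For a constant field $B_0$, define the free energy
\[
\cH^c=\sum_a\iint\Big(F_a\log\frac{F_a}{M^c_a}-F_a+M^c_a\Big)+\frac\beta2\big(\|E\|^2+\|B-B_0\|^2\big).
\]
The last term is omitted for $c=\infty$.

\begin{theorem}[Convergence for all time]\label{thm3}
Assume \eqref{H}, with $E_0$ curl free and $B_0$ constant. Suppose that the VPL system has a solution with data $(F_0,E_0)$ which is strong on every $[0,T]$, and that $\cH^\infty(t)\to0$ as $t\to\infty$ for some $\alpha_a,\beta$. Then any renormalized solutions of the RVML system with data $(F^c_0,Y^c_0)$ satisfy
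\[
\lim_{c\to\infty}\ \esssup_{t\ge0}\Big(\sum_a\|F_a^c-F_a^\infty\|_{L^1}+\|E^c-E^\infty\|+\|B^c-B_0\|\Big)=0 .
\]
\end{theorem}

\begin{remark}[Radiation]
In Theorem \ref{thm1} the limit satisfies \eqref{energy} with the initial field $\cP E_0$. Thus the radiation, however large and rough, gives no energy to the limiting plasma. Theorem \ref{thm2}(i) identifies it, strongly in $L^2$, as a free wave.
\end{remark}

\begin{remark}[Optimal rate]
Since $c\curl B^\rad=\pa_tE^\rad\to0$ in distributions, Theorem \ref{thm1} shows that $\Delta^c=o(1/c)$ forces $(I-\cP)j^\infty=0$. So the rate in (ii) is optimal whenever the limiting current is not curl free. For the same reason, $\cP$ cannot be omitted from \eqref{VPL}.
\end{remark}

\begin{remark}[Examples]
Theorem \ref{thm2} needs no smallness, no lower bound on the density and no Gaussian tails. Take two species with $m_a=\kappa_{ab}=1$ and $e_\pm=\pm1$. The smooth solutions of \cite{Guo} that are invariant under $(x,p)\mapsto(-x,-p)$ have no mean field and satisfy the hypotheses of Theorem \ref{thm3}. By \cite{GS,CDH}, so do homogeneous solutions $F_+=F_-$ of arbitrary size with zero momentum and smooth data of Gaussian decay. In both cases the relativistic data may be rough and inhomogeneous, subject only to \eqref{H}.
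\end{remark}

\begin{remark}[Limitations]
We do not prove that the relativistic solutions are smooth. Without a strong solution, the limit in Theorem \ref{thm1} may depend on the subsequence. Theorem \ref{thm3} gives no rate, whereas \cite{CHLX} obtains the rate $1/c$ for all time for its small prepared data.
\end{remark}

\section{Basic estimates}

To construct solutions we also use, for $0\le\eta\le1$, the kernels
\[
\Phi_\eta=\Lambda_\eta\frac S{\gamma\gamma'},\qquad \Lambda_\eta=\frac{r^2}{(s^2+\eta^2)^{3/2}} .
\]
Thus $\Phi_0=\Phi$. A subscript $\eta$ indicates that $\Phi$ is replaced by $\Phi_\eta$. The estimates of this section are uniform in $c\in[1,\infty]$ and, unless stated otherwise, in $\eta$.

\subsection{Estimates of the collision kernel}

\begin{lemma}\label{lemK}
The matrix $\Phi_\eta$ is symmetric and invariant under $p\leftrightarrow q$. It satisfies
\begin{equation}\label{lower}
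\Phi_\eta(v-v')=0,\qquad y\cdot\Phi_\eta y\ge\Lambda_\eta|(v-v')\times y|^2\quad(y\in\R^3),
\end{equation}
and
\begin{equation}\label{div1}
\dv_q\Phi_\eta=\frac{2\Lambda_\eta}{\gamma\gamma'}(rp-q),\qquad \dv_p\Phi_\eta=\frac{2\Lambda_\eta}{\gamma\gamma'}(rq-p).
\end{equation}
For $\eta>0$,
\begin{equation}\label{div2}
\dv_p\dv_q\Phi_\eta=k_\eta:=\frac1{\gamma\gamma'}\Big(\frac{6r^3\eta^2}{(s^2+\eta^2)^{5/2}}+\frac{4rs^2}{c^2(s^2+\eta^2)^{3/2}}\Big),
\end{equation}
while $\dv_p\dv_q\Phi=k_0+8\pi\gamma^{-1}\delta_{p=q}$ with $k_0=4r/(c^2s\gamma\gamma')$. With $w=\min(\jp p,\jp q)^3$,
\begin{equation}\label{upper}
|\Phi_\eta|\lesssim w(1+|z|^{-1}),\qquad |\dv_p\Phi_\eta|+|\dv_q\Phi_\eta|+k_0\lesssim w(1+|z|^{-2}).
\end{equation}
Moreover $\sup_q\int_{|p|\le L}k_\eta\dd p\le C_L$. For $\eta>0$, the functions $\Phi_\eta$, $\dv_p\Phi_\eta$, $\dv_q\Phi_\eta$ and $k_\eta$ are bounded by $C\eta^{-3}$.
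\end{lemma}

\begin{proof}
The case $c=\infty$ is classical, so let $c<\infty$. The four-vectors $\mathbf p=(c\gamma,p)$ and $\mathbf q=(c\gamma',q)$ have Minkowski square $-c^2$ and product $-c^2r$. Compute the Gram determinant of $\mathbf p,\mathbf q,(0,y)$, once directly and once by the Cauchy-Binet formula. This gives
\[
y\cdot Sy=(\gamma\gamma')^2\Big(|(v-v')\times y|^2-c^{-2}\big((v\times v')\cdot y\big)^2\Big).
\]
We have $|(v\times v')\cdot y|\le\min(|v|,|v'|)\,|(v-v')\times y|$ and $1-|v|^2/c^2=\gamma^{-2}$. Hence $y\cdot Sy\ge\gamma\gamma'|(v-v')\times y|^2$, and this nonnegative form vanishes at $y=v-v'$. This proves \eqref{lower}.

For the derivatives (compare \cite{SG}) we rescale to $c=1$. The vector $\nabla_qr=\gamma(v'-v)$ lies in the kernel of $S$, so the derivative of $\Lambda_\eta$ does not contribute to $\dv_q\Phi_\eta$. Put $\lambda=\gamma/\gamma'$. From $q\cdot\nabla_qr=r-\lambda$ and $p\cdot\nabla_qr=1-r\lambda$ we get
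\[
\dv_qS=(3r-\lambda)p+(r\lambda-3)q,\qquad \frac{Sq}{\gamma'^2}=(r-\lambda)p+(r\lambda-1)q .
\]
The difference of these two vectors is $2(rp-q)$, which gives \eqref{div1}. Next,
\[
\gamma\dv_p\frac{rp-q}\gamma=3r,\qquad (rp-q)\cdot\nabla_pr=s^2 .
\]
So the double divergence equals $2(3r\Lambda_\eta+s^2\pa_r\Lambda_\eta)/(\gamma\gamma')$, which is \eqref{div2}. Near $p=q$ we have $s^2\sim|z|^2-(v\cdot z)^2/c^2$, a quadratic form of determinant $\gamma^{-2}$. As $\eta\to0$, the first term of $k_\eta$ therefore concentrates at $p=q$, with mass
\[
\frac{24\pi}\gamma\int_0^\infty\frac{s^2\dd s}{(s^2+1)^{5/2}}=\frac{8\pi}\gamma .
\]

We return to general $c$. The four-vector $r\mathbf p-\mathbf q$ is orthogonal to $\mathbf p$ and has square $s^2$. Hence $|rp-q|\le\gamma s$. Together with $r-1\le s/c$ and $|p|\le c\gamma$, this gives
\begin{equation}\label{geom}
|z|\le2\gamma s,\qquad \frac rs\le1+\frac1s,\qquad \frac{\gamma'}{2\gamma}\le r\le2\gamma\gamma' ,
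\end{equation}
where the last two bounds come from $r=\gamma\gamma'(1-v\cdot v'/c^2)$. Since $r-1=s^2/(c^2(r+1))$,
\[
\operatorname{tr}S=3s^2-|z|^2+2(r-1)\,p\cdot q\le s^2\Big(3+\frac{2\gamma\gamma'}r\Big)\le7\gamma^2s^2 .
\]
Therefore
\[
|\Phi_\eta|\lesssim\gamma^2\frac rs,\qquad |\dv_p\Phi_\eta|+|\dv_q\Phi_\eta|\lesssim\frac{r^2}{s^2},\qquad k_\eta\lesssim\frac rs+\frac{\eta^2}{(s^2+\eta^2)^{5/2}}+1 .
\]
By \eqref{geom} and the symmetry $p\leftrightarrow q$, these bounds imply \eqref{upper} and the integral bound on $k_\eta$. The bounds for $\eta>0$ follow from the same formulas and $r\le(s^2+\eta^2)^{1/2}/\eta$.
\end{proof}

\subsection{Estimates of the collision operators}
For a family $h$ define
\[
\cK[h](p)=\sum_b\Big(|h_b(p)|+\int w\,(1+|z|^{-2})|h_b(q)|\dd q\Big).
\]

\begin{lemma}\label{lemQ}
If $|\nabla_p^lg|\le\mu$ for $l\le2$, then $|Q_a[h]g|\lesssim\mu\,\cK[h]$. Moreover,
\begin{equation}\label{Kest}
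\int\jp p^2\mu\,\cK[h]\lesssim\sum_b\int|h_b|,\qquad
\sup_p\cK[h]\lesssim\sum_b\sup\frac{|h_b|}\mu,\qquad
\int\jp p^2\mu\,\cK[h]^2\lesssim\sum_b\int\frac{h_b^2}\mu .
\end{equation}
\end{lemma}

\begin{proof}
We have $Q[h]g=A:\nabla^2g+(\dv A-V)\cdot\nabla g-g\dv V$, and by Lemma \ref{lemK} each coefficient is bounded by $C\cK[h]$. The first bound in \eqref{Kest} follows from $w\le\jp p^3$, and the second from $w\le\jp q^3$. For the third, use $w\le\jp q^3$ and Young's inequality on $|z|\le1$. Then note that the $L^1$ and $L^2$ norms of $\jp q^3h_b$ are bounded by $C(\int h_b^2/\mu)^{1/2}$.
\end{proof}

The next lemma expresses conservation of energy in collisions. Let $Q^*\psi=\dv(A\nabla\psi)+V\cdot\nabla\psi$, and set
\[
\mathfrak a(h,g)=\sum_am_a\int g_a\,Q_a[h]^*\omega\dd p .
\]

\begin{lemma}\label{lemA}
If $|g_a|\le L\mu$ for all $a$, then $\mathfrak a(g,g)=0$ and $|\mathfrak a(h,g)|\lesssim L\sum_b\int|h_b|$. The same holds for $\mathfrak a_\eta$.
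\end{lemma}

\begin{proof}
We have $\mathfrak a(h,g)=\sum_{a,b}\iint\ell_{ab}(p,q)g_a(p)h_b(q)\dd p\dd q$, where
\[
\ell_{ab}=\kappa_{ab}\big(m_a^{-1}\dv_p-m_b^{-1}\dv_q\big)(\Phi v).
\]
The vector field $\Phi v=\Phi v'$ is invariant under $p\leftrightarrow q$. Hence $\ell_{ba}(q,p)=-\ell_{ab}(p,q)$. By \eqref{upper}, $|\ell_{ab}|\lesssim\jp p^4(1+|z|^{-2})$. Both claims follow.
\end{proof}

\begin{lemma}\label{lemC}
Let $F$ be regular, $A=A_{a,\eta}[F]$ and $V=V_{a,\eta}[F]$. Then
\begin{equation}\label{Vform}
\cC_{a,\eta}(F;\Theta)=\int|\Theta_{\xi\xi}|\,\nabla F_a\cdot A\nabla F_a+\int\Big(A:\nabla_p^2\Theta+(\dv A+V)\cdot\nabla_p\Theta+(\Theta-F_a\Theta_\xi)\dv V\Big),
\end{equation}
with $\Theta$ and its derivatives evaluated at $\xi=F_a$. The second integral is bounded in absolute value by $C_\Theta\rho$.
\end{lemma}

\begin{proof}
By Sobolev's inequality, $F_b\in L^1\cap L^3_\loc$. So $A$ is locally bounded, and $\dv A$, $V$, $\dv V$ lie in $L^2_\loc$. The functions $\Theta_\xi$, $\nabla_p\Theta$ and $\Theta-\xi\Theta_\xi$, evaluated at $F_a$, are Lipschitz functions of $(p,f_a)$ and hence belong to $H^1$. Insert
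\[
\pa_kF_a\,(\pa_l\Theta_\xi)(F_a)=\pa_k\big[(\pa_l\Theta)(F_a)\big]-(\pa_{kl}\Theta)(F_a),\qquad
F_a\nabla[\Theta_\xi(F_a)]=\nabla\big[(\xi\Theta_\xi-\Theta)(F_a)\big]+(\nabla\Theta)(F_a)
\]
in \eqref{Cform} and integrate by parts. The last claim follows from Lemma \ref{lemK} and Fubini's theorem.
\end{proof}

The following lemma concerns functions of $p$ alone. Its first step is Desvillettes' moment argument \cite{Des,ST}, made uniform in $c$ and $\eta$.

\begin{lemma}\label{lemP}
Let $c_n\to c\in[1,\infty]$ and $\eta_n\to0$. Denote by $\cD_n$ and $\cC_{a,n}$ the functionals with parameters $(c_n,\eta_n)$. Let $F_n$ be regular with $\sup_n\cD_n(F_n)<\infty$. Suppose that $F_a\in L^1$, and that $\int F_{a,n}\psi\to\int F_a\psi$ for $\psi=1$ and all $\psi\in C_c(\R^3)$. Then $F$ is regular, $F_n\to F$ in $L^1$, and
\[
\cD(F)\le\liminf\cD_n(F_n),\qquad \cC_a(F;\Theta)\le\liminf\cC_{a,n}(F_n;\Theta).
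\]
\end{lemma}

\begin{proof}
If $F=0$, the claims follow from Lemma \ref{lemC}. Otherwise choose $b$ and $\chi\in C_c^\infty$ with $\chi^2F_b\neq0$, and let $\mathrm d\nu_n=\chi^2F_{b,n}\dd q$.

\emph{Step 1. A local $H^1$ bound.} The functions $1,v_1',v_2',v_3'$ are linearly independent on every set of positive measure. So their Gram matrix in $L^2(\nu_n)$ is uniformly invertible for large $n$. Hence there are affine functions $P_l(v')$, $l=1,2,3$, with bounded coefficients, such that
\[
\int P_l\dd\nu_n=0,\qquad \int P_l\,v'\dd\nu_n=\mathbf e_l .
\]
Let $X_a=m_a^{-1}\nabla\log F_{a,n}$ where $F_{a,n}>0$, and $X_a=0$ elsewhere. Then $\Gamma_{ab}=\frac12f_{a,n}(p)f_{b,n}(q)(X_a(p)-X_b(q))$ almost everywhere. Define
\begin{align*}
R_l(p)&=\int P_l\,(v-v')\times\big(X_a(p)-X_b(q)\big)\dd\nu_n\\
&=-\mathbf e_l\times X_a(p)-v\times\int P_lX_b\dd\nu_n+\int P_l\,v'\times X_b\dd\nu_n .
\end{align*}
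The last two integrals are bounded, since an integration by parts turns them into moments of $F_{b,n}$. Thus $|X_a|^2\le C_L(1+\sum_l|R_l|^2)$ for $|p|\le L$. On bounded sets $\Lambda_\eta$ is bounded below, uniformly in $c$ and $\eta$. So \eqref{lower} and the Cauchy-Schwarz inequality give
\[
\int_{|p|\le L}F_{a,n}|R_l|^2\dd p\le C_L\cD_n(F_n).
\]
Consequently $f_{a,n}$ is bounded in $H^1_\loc$ for every $a$.

\emph{Step 2. Passage to the limit.} By Rellich's theorem, $f_{a,n}\to f_a$ weakly in $H^1_\loc$ and strongly in $L^4_\loc$. Since the masses converge, $F_n\to F$ in $L^1\cap L^2_\loc$. Also $\Gamma_{ab,n}\rightharpoonup\Gamma_{ab}$ in $L^2_\loc(\R^6)$. The kernels converge locally uniformly off the diagonal, which gives the inequality for $\cD$.

By \eqref{upper} and dominated convergence, $A_n\to A$ locally uniformly, and $\dv A_n\to\dv A$, $V_n\to V$ in $L^2_\loc$. The first integral in \eqref{Vform} is a nonnegative quadratic form in $\nabla f_{a,n}$ with bounded coefficients that converge in measure. It is therefore lower semicontinuous. The second integral converges. For its last term, write it as $-\int V_n\cdot\nabla[(\Theta-\xi\Theta_\xi)(F_{a,n})]$, where the gradient converges weakly in $L^2$.
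\end{proof}

\subsection{Difference estimates of the collision operators}
Superscripts now indicate the value of $c$.

\begin{lemma}\label{lemD}
If $g$ and the $h_b$ range over a bounded subset of the Schwartz class, then
\[
|Q_a^c[h]g-Q_a^\infty[h]g|\le Cc^{-2}\mu .
\]
\end{lemma}

\begin{proof}
Let $\varpi$ denote any quantity bounded by $Cc^{-2}(\jp p\jp q)^k$ for some fixed $k$. We have $\gamma=1+\varpi$, $\gamma'=1+\varpi$, and
\[
2c^2(r-1)=|z|^2-c^2(\gamma-\gamma')^2=|z|^2(1+\varpi).
\]
Hence $r-1=\varpi|z|^2$ and $s^2=|z|^2(1+\varpi)$. By \eqref{geom}, also $s^{-3}=|z|^{-3}(1+\varpi)$. It follows that
\[
S=s^2I-z\otimes z+(r-1)(p\otimes q+q\otimes p)=|z|^2I-z\otimes z+\varpi|z|^2,\qquad rp-q=z+\varpi|z|^2 .
\]
By Lemma \ref{lemK}, the kernel and its first divergences differ from their values at $c=\infty$ by $\varpi(1+|z|^{-2})$. The double divergence differs by $\varpi(|z|^{-1}+\delta_{p=q})$. Insert these bounds in $Q[h]g=A:\nabla^2g+(\dv A-V)\cdot\nabla g-g\dv V$.
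\end{proof}

\section{Global existence of the RVML system}\label{sec3}

\subsection{Compactness}
One proposition serves both to construct solutions, with $c_n$ fixed, and to take the classical limit, with $\eta_n=0$.

\begin{proposition}\label{propC}
Let $c_n\to c\in[1,\infty]$ and $0\le\eta_n\to0$. Let $F_n$ be regular for almost every $(t,x)$, and put $\theta_n=(1+\eta_n\rho_n)^{-1}$. Assume the following on each interval $(0,T)$, for large $n$.
\begin{itemize}
\item $F_{a,n}(\jp p+|\log F_{a,n}|)$ is bounded in $L^\infty_tL^1_{x,p}$, and $\theta_n\cD_n(F_n)$ is bounded in $L^1_{t,x}$.
\item $\eta_n\nabla_{x,p}\sqrt{F_{a,n}}\to0$ in $L^2$, and $Y_n\rightharpoonup Y$ weakly-$*$ in $L^\infty_tL^2_x$.
\item Inequality \eqref{ren} holds with light speed $c_n$, fields $Y_n$ and initial data converging to $F_0$ in $L^1$, and with $\cC_a$ replaced by $\theta_n\cC_{a,n}+\eta_n\int(\Delta_{x,p}\Theta)(F_{a,n})\dd p$.
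\end{itemize}
Then a subsequence of $F_n$ converges in $L^1((0,T)\times\T^3\times\R^3)$ for all $T$. The limit $F$ is regular almost everywhere and satisfies \eqref{ren} with $c$, $Y$ and $F_0$. For every $t$,
\begin{equation}\label{lscD}
\int_0^t\!\!\int\cD(F)\le\liminf\int_0^t\!\!\int\theta_n\cD_n(F_n).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Velocity averages.} By the Dunford-Pettis theorem we may assume that $F_n\rightharpoonup F$ in $L^1$. Let $\varphi$ be smooth and concave, equal to $\xi$ on $[0,K]$ and constant for large $\xi$. Take $\Theta=\varphi(\xi)\psi$ with $\psi\ge0$, and drop the first integral in \eqref{Vform}. We find that $(\pa_t+v\cdot\nabla_x)\varphi(F_{a,n})$, with $v$ the velocity for the limiting value of $c$, is the sum of
\begin{itemize}
\item $p$-derivatives, of order at most two, of functions bounded in $L^1_\loc$;
\item the terms $\eta_n\Delta_{x,p}\varphi(F_{a,n})$ and $(v-v_n)\cdot\nabla_x\varphi(F_{a,n})$, which are divergences of fields tending to zero in $L^2_\loc$;
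\item a nonnegative distribution.
\end{itemize}
Testing with a cutoff shows that the last term is a locally bounded sequence of measures. By Lemma \ref{lemAv}, the averages $\int\varphi(F_{a,n})\psi(p)\dd p$ are relatively compact in $L^1_\loc$.

Now $0\le\xi-\varphi(\xi)\le\xi|\log\xi|/\log K$, and the first moments are bounded. Hence $\int F_{a,n}\psi\dd p\to\int F_a\psi\dd p$ in $L^1((0,T)\times\T^3)$, for $\psi=1$ and for $\psi\in C_c$. Along a subsequence, for almost every $(t,x)$, these convergences hold for all such $\psi$ at once, and $\theta_n\to1$.

\emph{Step 2. Strong convergence.} By Fatou's lemma, $\liminf\cD_n<\infty$ almost everywhere. So Lemma \ref{lemP} shows that $F$ is regular almost everywhere and gives \eqref{lscD}.

Let $u_n(t,x)=\sum_a\int|F_{a,n}-F_a|\dd p\le\rho_n+\rho$, and fix $\lambda>0$. At almost every $(t,x)$, Lemma \ref{lemP} gives $u_n\to0$ along each subsequence on which $\cD_n$ is bounded. Hence
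\[
\limsup(u_n-\lambda\theta_n\cD_n)\le0\quad\text{almost everywhere}.
\]
Since $\rho_n\to\rho$ in $L^1$, Fatou's lemma yields $\limsup\iint u_n\le C\lambda$. Let $\lambda\to0$.

\emph{Step 3. The renormalized inequality.} By Lemma \ref{lemC}, $\theta_n(\cC_{a,n}+\lambda\cD_n)\ge-C_\Theta\rho_n$. The argument of Step 2 gives
\[
\liminf\theta_n(\cC_{a,n}+\lambda\cD_n)\ge\cC_a(F;\Theta)\quad\text{almost everywhere}.
\]
Fatou's lemma, followed by $\lambda\to0$, gives $\iint\cC_a(F;\Theta)\le\liminf\iint\theta_n\cC_{a,n}$. The remaining terms of \eqref{ren} converge, because the derivatives of $\Theta$ evaluated at $F_{a,n}$ converge strongly in $L^2$.
\end{proof}

\subsection{Existence}
\begin{proof}[Proof of the first assertion of Theorem \ref{thm1}]
Fix $c<\infty$, and take the approximate solutions $(F^\eta,Y^\eta)$ of Lemma \ref{lemApp}. Their energy and entropy inequalities, together with the elementary bound
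\begin{equation}\label{logminus}
\xi(\log\xi)_-\lesssim\jp p\xi+e^{-\jp p/2},
\end{equation}
verify the hypotheses of Proposition \ref{propC}, with the mollified fields as $Y_n$. These have the same weak limit $Y$ as $Y^\eta$. So the limit satisfies \eqref{ren}.

The Maxwell and continuity equations are linear and pass to the limit. They propagate the initial constraints. Inequalities \eqref{energy} and \eqref{entropy} follow from \eqref{lscD} and the lower semicontinuity of energy and entropy.
\end{proof}

\section{Classical limit of the RVML system}

\subsection{The limit for arbitrary data}
For $\sigma>0$, let $Y^\sigma=(E^\sigma,B^\sigma)$ be the vacuum solution whose data are a mollification of $((I-\cP)E_0,B_0)$, chosen within distance $\sigma$ in $L^2$. Then
\[
\|Y^\sigma(t)-Y^\rad(t)\|\le\sigma\quad\text{for all }t\text{ and }c,
\]
and all $x$-derivatives of $Y^\sigma$ are bounded uniformly in $t$ and $c$. The field $E^\sigma$ is mean free and divergence free, so Faraday's law gives
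\begin{equation}\label{osc}
\int_0^tE^\sigma\dd\tau=-\frac1c\curl^{-1}\big(B^\sigma(t)-B^\sigma(0)\big)=O(1/c)\quad\text{in every }C^k(\T^3).
\end{equation}
It follows that
\begin{equation}\label{osc2}
Z^c\to Z\ \text{ in }L^1((0,T)\times\T^3)\quad\Longrightarrow\quad\sup_{t\le T}\Big|\int_0^t\!\!\int E^\sigma\cdot Z^c\Big|\to0 .
\end{equation}
Indeed, $E^\sigma$ is bounded, so we may replace $Z^c$ by a fixed smooth function and integrate by parts in time.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{H}, \eqref{energy}, \eqref{entropy} and \eqref{logminus}, Proposition \ref{propC} applies with $\eta_n=0$. Along a subsequence, $F^c\to F$ in $L^1$ and $(E^c,B^c)\rightharpoonup(E,B)$. The limit satisfies \eqref{ren} with $c=\infty$, and \eqref{entropy}.

By \eqref{omega}, $|v|\le2\omega/R$ for $|p|\ge R$. Hence $\int vF^c_a\dd p\to\int pF_a\dd p$ in $L^1$. The continuity equations and Gauss's law therefore pass to the limit. Dividing Maxwell's equations by $c$ gives $\curl E=\curl B=0$. So $B$ equals its mean, which is conserved. Testing Amp\`ere's law with curl-free fields gives $\pa_tE=-\cP j[F]$ and $E(0)=\cP E_0$. Then
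\[
c\curl B^c=\pa_tE^c+j[F^c]\to(I-\cP)j[F].
\]

It remains to prove \eqref{energy} without the energy of the radiation. Maxwell's equations give $\frac{\mathrm d}{\mathrm dt}\int Y^c\cdot Y^\sigma=-\int j[F^c]\cdot E^\sigma$, and $\|Y^\sigma\|$ is constant. Combining this with \eqref{energy},
\[
\sum_am_a\iint\omega F_a^c(t)+\frac12\|(Y^c-Y^\sigma)(t)\|^2\le\sum_am_a\iint\omega F^c_{a,0}+\frac12\|Y_0^c-Y^\sigma(0)\|^2+\int_0^t\!\!\int j[F^c]\cdot E^\sigma .
\]
The last term tends to zero by \eqref{osc2}, and $E^c-E^\sigma\rightharpoonup E$. Let $c\to\infty$ and use lower semicontinuity. Then let $\sigma\to0$, so that $Y_0-Y^\sigma(0)\to(\cP E_0,0)$.
\end{proof}

\subsection{A stability estimate uniform in the speed of light}
Fix a smooth even convex function $N$ with
\[
N(0)=0,\qquad N''(0)>0,\qquad N'(y)=1\ \text{ for }y\ge1 .
\]
Put $\Psi(y)=yN'(y)-N(y)$. Then
\begin{equation}\label{Nprop}
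N(y)\approx\frac{y^2}{1+|y|},\qquad |N'|+\Psi\lesssim1,\qquad 0\le(N')^2+\Psi\lesssim N .
\end{equation}
Given a renormalized solution $(F,Y)$ and a smooth pair $(g,\bar Y)$, define
\[
y_a=\frac{F_a-g_a}\mu,\qquad H_a=\mu N(y_a),\qquad \cE=\sum_am_a\iint\omega H_a+\frac12\|Y-\bar Y\|^2 .
\]
Thus $\cE\approx d(F,g)^2+\|Y-\bar Y\|^2$.

The point of this choice is that $H_a$ differs from $F_a$ by a bounded concave function of $F_a$. So $\cE$ is the total energy, which cannot increase, minus quantities whose evolution is known for renormalized solutions.

\begin{proposition}\label{propS}
Let $c\in[1,\infty)$. Let $g$ and $\bar Y=(\bar E,\bar B)$ be smooth for $0\le t\le T$, with all derivatives of $g$ rapidly decaying in $p$. Write $\bar E=E^\flat+E^\sharp$ with smooth summands, and define
\begin{align*}
R_a&=\pa_tg_a+v\cdot\nabla_xg_a+\frac{e_a}{m_a}\Big(E^\flat+\frac vc\times\bar B\Big)\cdot\nabla_pg_a-Q_a[g]g_a,\\
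R_Y&=\big(\pa_t\bar E-c\curl\bar B+j[g],\ \pa_t\bar B+c\curl\bar E\big).
\end{align*}
Assume that
\[
|\nabla_p^lg_a|\le L\mu\ \ (l\le2),\qquad|E^\flat|\le L,\qquad|R_a|\le\epsilon\mu,\qquad\|R_Y\|\le\epsilon .
\]
Then every renormalized solution satisfies
\begin{equation}\label{stab}
\esssup_{t\le T}\cE(t)\le C_{L,T}\Big(\cE(0)+\epsilon^2+\sup_{t\le T}\Big|\int_0^t\!\!\int E^\sharp\cdot Z\Big|\Big),
\end{equation}
where
\[
Z=\sum_ae_a\int\Big(vH_a-\omega N'(y_a)\nabla_pg_a-\omega\Psi(y_a)\nabla\mu\Big)\dd p .
\]
The same holds for $c=\infty$, with no magnetic fields, $\curl\bar E=0$ and $R_Y=\pa_t\bar E+\cP j[g]$.
\end{proposition}

\begin{proof}
Constants may depend on $L$. Put
\[
G_a=F_a-H_a,\qquad u_a=G_a-g_a=\mu\big(y_a-N(y_a)\big).
\]
Then $F=G+H$ and $F-g=u+H$. Since $y_a\ge-L$, we have
\begin{equation}\label{Gu}
|G_a|\lesssim\mu,\qquad |u_a|\lesssim\mu\min(|y_a|,1),\qquad u_a^2/\mu\lesssim H_a .
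\end{equation}

\emph{Step 1. The bounded part.} The function $G(\xi,g,\mu)=\xi-\mu N((\xi-g)/\mu)$ is homogeneous of degree one and concave in $\xi$, with
\[
G_\xi=1-N',\qquad G_g=N',\qquad G_\mu=\Psi .
\]
So $\Theta=\psi(t,p)\,G(\xi,g_a,\mu)$ is a renormalization for every smooth $\psi\ge0$ with compact support in $[0,T)\times\R^3$.

Fix $(t,x)$ at which $F$ is regular, and drop the index $a$. Write $J(h)=A[F]\nabla h-V[F]h$ and $Q=Q[F]$. The chain rule and Euler's identity give
\[
J(G)=G_\xi J(F)+G_gJ(g)+G_\mu J(\mu).
\]
Moreover,
\[
J(F)\cdot\nabla G_\xi+J(g)\cdot\nabla G_g+J(\mu)\cdot\nabla G_\mu=-N''\nabla y\cdot\big(J(F)-J(g)-yJ(\mu)\big)=-\mu N''\,\nabla y\cdot A\nabla y\le0 .
\]
Therefore
\[
-\int\Big(J(F)\cdot\nabla(\psi G_\xi)+J(g)\cdot\nabla(\psi G_g)+J(\mu)\cdot\nabla(\psi G_\mu)\Big)\ge-\int J(G)\cdot\nabla\psi .
\]
Integrating by parts, we obtain
\[
\cC(F;\Theta)\ge\int G\,Q^*\psi-\int\psi\big(N'Qg+\Psi Q\mu\big).
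\]
Also $(\cT\Theta)(F)=G\,\cT\psi+\psi(N'\cT g+\Psi\cT\mu)$.

Insert these two relations in \eqref{ren}, and let $\psi$ tend to $m_a\omega\mathbf 1_{[0,t]}$ through cutoffs. The cutoff in $p$ is removed by dominated convergence, using \eqref{Gu} and the first bound in \eqref{Kest}. Since $m_a\cT_a\omega=e_aE\cdot v$, we obtain for almost every $t$
\begin{equation}\label{Gineq}
\begin{aligned}
\Big[\sum_am_a\iint\omega G_a\Big]_0^t\ge\int_0^t\!\!\int\Big\{&E\cdot j[G]+\mathfrak a(F,G)\\
&+\sum_am_a\int\omega\Big(N'(y_a)(\cT_a-Q_a[F])g_a+\Psi(y_a)(\cT_a-Q_a[F])\mu\Big)\dd p\Big\}.
\end{aligned}
\end{equation}

\emph{Step 2. Cancellations.} Write $\delta Y=(\delta E,\delta B)=Y-\bar Y$. Testing the field equations with $\bar Y$ gives
\begin{equation}\label{Yid}
\Big[\frac12\|\bar Y\|^2-\int Y\cdot\bar Y\Big]_0^t=\int_0^t\!\!\int\big(\bar E\cdot j[F]+\delta E\cdot j[g]-\delta Y\cdot R_Y\big).
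\end{equation}
For $c=\infty$ we use here that $E$ and $\bar E$ are curl free. Add \eqref{energy} and \eqref{Yid}, and subtract \eqref{Gineq}. The left side is $\cE(t)-\cE(0)$. On the right side the currents combine to
\[
\bar E\cdot j[F]+\delta E\cdot j[g]-E\cdot j[G]=\bar E\cdot j[H]-\delta E\cdot j[u].
\]
By Lemma \ref{lemA}, $\mathfrak a(F,G)=\mathfrak a(H,G)$. So the rough field $\delta E$ never multiplies the unbounded part $H$, and $H$ never collides with itself. Since $\mu$ is radial, we also have
\begin{align*}
(\cT_a-Q_a[F])g_a&=R_a+\frac{e_a}{m_a}\Big(E^\sharp+\delta E+\frac vc\times\delta B\Big)\cdot\nabla_pg_a-Q_a[u+H]g_a,\\
(\cT_a-Q_a[F])\mu&=\frac{e_a}{m_a}\big(E^\sharp+E^\flat+\delta E\big)\cdot\nabla\mu-Q_a[G+H]\mu .
\end{align*}
Altogether,
\[
\cE(t)\le\cE(0)+\int_0^t\!\!\int\big(E^\sharp\cdot Z+I_1+I_2+I_3\big),
\]
where
\begin{align*}
I_1&=E^\flat\cdot j[H]-\delta E\cdot j[u]-\delta Y\cdot R_Y-\mathfrak a(H,G),\\
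I_2&=-\sum_a\int\omega\Big\{N'(y_a)\Big(m_aR_a+e_a\Big(\delta E+\frac vc\times\delta B\Big)\cdot\nabla_pg_a\Big)+e_a\Psi(y_a)(E^\flat+\delta E)\cdot\nabla\mu\Big\}\dd p,\\
I_3&=\sum_am_a\int\omega\Big\{N'(y_a)Q_a[u+H]g_a+\Psi(y_a)Q_a[G+H]\mu\Big\}\dd p .
\end{align*}

\emph{Step 3. Estimates at fixed $(t,x)$.} Let $\mathfrak e=\sum_a\int\omega H_a\dd p$. By $|v|\le\omega$, \eqref{Gu} and Lemma \ref{lemA},
\[
|I_1|\lesssim\mathfrak e+|\delta E|\sqrt{\mathfrak e}+|\delta Y||R_Y| .
\]
By \eqref{Nprop}, $\int\omega\mu\big(N'(y_a)^2+\Psi(y_a)+\Psi(y_a)^2\big)\dd p\lesssim\mathfrak e$. Since $|v|\le c$ and $\int\omega\mu\lesssim1$,
\[
|I_2|\lesssim\mathfrak e+(\epsilon+|\delta Y|)\sqrt{\mathfrak e}.
\]
Finally, Lemma \ref{lemQ} gives
\[
|I_3|\lesssim\sum_a\int\omega\mu\Big(\cK[H]+\Psi(y_a)\cK[G]+|N'(y_a)|\cK[u]\Big)\dd p\lesssim\mathfrak e .
\]
Here the three terms are bounded by the three inequalities in \eqref{Kest}, in that order, together with \eqref{Gu}. Thus $\int(I_1+I_2+I_3)\dd x\lesssim\cE+\epsilon^2$, and Gronwall's lemma gives \eqref{stab}.
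\end{proof}

\begin{remark}
Take $E^\sharp=0$ and $\epsilon=0$. For every $c\in[1,\infty]$, a renormalized solution then coincides with a strong solution having the same data, as long as the latter exists.
\end{remark}

\subsection{Convergence to a strong solution}
\begin{proof}[Proof of Theorem \ref{thm2}]
We apply Proposition \ref{propS} with three choices of $(g,\bar Y)$. We use throughout that $|v-p|\le|p|^3/c^2$, and that
\[
\pa_tE^\infty-\curl B^1=-j^\infty,\qquad \curl E^\infty=0 .
\]

\emph{Proof of \textup{(i)}.} Take
\[
g=F^\infty,\qquad E^\flat=E^\infty,\qquad E^\sharp=E^\sigma,\qquad \bar B=B^\sigma+B^1/c .
\]
Then $L$ is independent of $\sigma$ and $c$. We have $R_Y=(j[g]-j^\infty,\ \pa_tB^1/c)$ and
\[
R_a=(v-p)\cdot\nabla_xg_a+\frac{e_a}{m_a}\Big(\frac vc\times\bar B\Big)\cdot\nabla_pg_a+\big(Q_a^\infty[g]-Q_a^c[g]\big)g_a .
\]
By Lemma \ref{lemD} we may take $\epsilon=C_\sigma/c$. By \eqref{H}, $\limsup_{c\to\infty}\cE(0)\le\sigma^2$.

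By Theorem \ref{thm1}, every sequence $c\to\infty$ has a subsequence along which $F^c$ converges in $L^1$. Along it, $Z$ converges in $L^1((0,T)\times\T^3)$. Indeed, $H_a$ is a Lipschitz function of $F^c_a$, the functions $N'$ and $\Psi$ are bounded and continuous, and the tails of $vH_a$ are controlled by the energy through \eqref{omega}. By \eqref{osc2}, the last term in \eqref{stab} tends to zero. Hence $\limsup\Delta^c\le C\sigma$, with $C$ independent of $\sigma$. Let $\sigma\to0$.

\emph{Proof of \textup{(ii)}.} Now $Y^\rad$ is smooth and satisfies \eqref{osc}. We let the particles follow its oscillation. Put
\[
\tau_a(t,x)=\frac{e_a}{m_a}\int_0^tE^\rad\dd t',\qquad g_a(t,x,p)=F^\infty_a(t,x,p-\tau_a).
\]
Take $E^\flat=E^\infty+E^\rad$, $E^\sharp=0$ and $\bar B=B^\rad+B^1/c$. Then $\tau_a(0)=0$, and $\tau_a$ and $\nabla_x\tau_a$ are $O(1/c)$. The time derivative of $\tau_a$ cancels the force exerted by $E^\rad$. With derivatives of $F_a^\infty$ evaluated at $p-\tau_a$,
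\[
R_a=(v-p+\tau_a)\cdot\nabla_xF_a^\infty+\Big(\frac{e_a}{m_a}\frac vc\times\bar B-(v\cdot\nabla_x)\tau_a\Big)\cdot\nabla_pF_a^\infty+Q_a^\infty[h]g_a-Q_a^c[g]g_a .
\]
Here $h_b(q)=F_b^\infty(q-\tau_a)$, and we used the translation invariance of $Q^\infty$. Since $|h_b-g_b|\lesssim\mu/c$, Lemmas \ref{lemQ} and \ref{lemD} give $|R_a|\lesssim\mu/c$. Also $R_Y=(j[g]-j^\infty,\ \pa_tB^1/c)=O(1/c)$. Finally, $d(g,F^\infty)\lesssim1/c$ and
\[
\cE(0)\lesssim d(F_0^c,F_0)^2+\|Y_0^c-Y_0\|^2+c^{-2}.
\]
So (ii) follows from \eqref{stab}.

\emph{Proof of \textup{(iii)}.} Let $E^{(2)}$ be the mean-free, divergence-free solution of $\curl E^{(2)}=-\pa_tB^1$. Take
\[
g=F^\infty,\qquad E^\flat=E^\infty+E^{(2)}/c^2,\qquad E^\sharp=0,\qquad \bar B=B^1/c .
\]
Then $R_Y=(j[g]-j^\infty+\pa_tE^{(2)}/c^2,\ 0)=O(c^{-2})$. By Lemma \ref{lemD}, $|R_a|\lesssim\mu/c^2$. Since $\cE(0)\lesssim c^{-4}$, \eqref{stab} gives the claim.
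\end{proof}

\subsection{Convergence for all time}
\begin{proof}[Proof of Theorem \ref{thm3}]
The masses and the mean of $B^c$ are conserved. So \eqref{energy} and \eqref{entropy} give, for almost every $t$,
\begin{equation}\label{free}
\cH^c(t)+\int_0^t\!\!\int\cD(F^c)\le\cH^c(0).
\end{equation}
By \eqref{H} and the assumptions on $E_0$ and $B_0$, $\cH^c(0)\to\cH^\infty(0)$.

The strong solution satisfies \eqref{free} with equality. Indeed, it conserves energy by Lemma \ref{lemA}. Being smooth, nonnegative and rapidly decaying, it obeys $|\nabla_pF_a^\infty|^2\le C_{k,T}\jp p^{-k}F_a^\infty$ for every $k$. We may therefore multiply its equation by $\log(F_a^\infty+\lambda)$, let $\lambda\to0$ by dominated convergence, and symmetrize to obtain the entropy identity.

Fix $T$. By Theorem \ref{thm2}(i), $F^c\to F^\infty$ in $L^1$ on $(0,T)$. Hence \eqref{lscD} and \eqref{free} give
\[
\limsup_{c\to\infty}\ \esssup_{t\ge T}\cH^c(t)\le\cH^\infty(0)-\int_0^T\!\!\int\cD(F^\infty)=\cH^\infty(T).
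\]
The integrand of the relative entropy dominates $(\sqrt{F_a}-\sqrt{M_a})^2$. Thus
\[
\sum_a\|F_a^c-M_a^c\|_{L^1}+\|E^c\|+\|B^c-B_0\|\lesssim\sqrt{\cH^c}+\cH^c,
\]
and likewise for $c=\infty$. Also $M^c\to M^\infty$ in $L^1$, and $\cH^\infty(t)\le\cH^\infty(T)$ for $t\ge T$.

So on $[T,\infty)$ the upper limit of the error is at most $C\big(\sqrt{\cH^\infty(T)}+\cH^\infty(T)\big)$, with $C$ independent of $T$. On $[0,T]$ the error tends to zero by Theorem \ref{thm2}(i), since $Y^\rad=(0,B_0)$. Let $T\to\infty$.
\end{proof}

\section{Appendix}

\subsection{Velocity averaging}
We use the theorem of Perthame and Souganidis in the following local form.

\begin{lemma}[\cite{PS}]\label{lemAv}
Let $1<\varsigma\le2$, and let $v(p)$ be a smooth local diffeomorphism. Suppose that $h_n(t,x,p)$ is bounded in $L^\varsigma_\loc$ and
\[
(\pa_t+v\cdot\nabla_x)h_n=\sum_{|\alpha|\le1,\ |\alpha'|\le k}\pa_{t,x}^\alpha\pa_p^{\alpha'}g_n^{\alpha,\alpha'},
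\]
where each sequence $g_n^{\alpha,\alpha'}$ is relatively compact in $L^\varsigma_\loc$. Then $\int h_n\psi\dd p$ is relatively compact in $L^\varsigma_\loc$ for every $\psi\in C_c^\infty(\R^3)$.
\end{lemma}

Locally bounded sequences of measures in the seven variables $(t,x,p)$ are relatively compact in $W^{-1,\varsigma}_\loc$ for $\varsigma<7/6$. So such measures and their $p$-derivatives are allowed on the right side.

\subsection{Construction of the approximate solutions}\label{secapp}
Fix $c<\infty$, admissible data and $0<\eta\le1$. Let $\zeta_\eta(x)$ be an even mollifier, and let $\theta=(1+\eta\rho)^{-1}$. Consider
\begin{equation}\label{approx}
\begin{aligned}
&\pa_tF_a+v\cdot\nabla_xF_a+\frac{e_a}{m_a}\Big(\zeta_\eta*E+\frac vc\times(\zeta_\eta*B)\Big)\cdot\nabla_pF_a=\theta\,Q_{a,\eta}[F]F_a+\eta\Delta_{x,p}F_a,\\
&\pa_tE-c\curl B=-\zeta_\eta*j[F],\qquad\pa_tB+c\curl E=0,
\end{aligned}
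\end{equation}
with initial field $Y_0$ and
\[
F^\eta_{a,0}=\min(F_{a,0},1/\eta)\mathbf 1_{|p|\le1/\eta}+\eta e^{-\jp p}.
\]
By dominated convergence, $F_0^\eta\to F_0$ in $L^1(\omega\dd p\dd x)$, and the entropies converge.

\begin{lemma}\label{lemApp}
System \eqref{approx} has a positive solution on $[0,1/\eta]$ with $F\in C_tL^2_{x,p}\cap L^2_tH^1_{x,p}$. It satisfies:
\begin{itemize}
\item the continuity equations, with right side $\eta\Delta_x\int F_a\dd p$;
\item inequality \eqref{energy}, up to an error $C\eta t$;
\item inequality \eqref{entropy}, with $\cD$ replaced by $\theta\cD_\eta+4\eta\sum_a\int|\nabla_{x,p}\sqrt{F_a}|^2\dd p$;
\item inequality \eqref{ren} in the form required in Proposition \ref{propC}, with the fields $\zeta_\eta*Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the closed convex set of all $\widetilde F\ge0$ in $L^1((0,1/\eta)\times\T^3\times\R^3)$ whose masses at almost every time do not exceed those of $F_0^\eta$. Given $\widetilde F\in\mathcal X$, solve Maxwell's equations with current $\zeta_\eta*j[\widetilde F]$. The mollified fields are bounded, uniformly on $\mathcal X$. By Lemma \ref{lemK}, so are the products of $\widetilde\theta$ with $A_\eta[\widetilde F]$, $V_\eta[\widetilde F]$ and their divergences in $p$.

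With these coefficients, the first line of \eqref{approx} is a linear, uniformly parabolic equation. It has a unique solution $F$ in the stated class. The comparison principle gives
\begin{equation}\label{barrier}
C_\eta^{-1}e^{-\jp p}\le F_a\le C_\eta e^{-\jp p},
\end{equation}
and the masses are conserved. By the energy estimate, the Aubin-Lions lemma and \eqref{barrier}, the map $\widetilde F\mapsto F$ sends $\mathcal X$ into a compact subset of itself. If $\widetilde F_n\to\widetilde F$ in $L^1$, the coefficients converge boundedly and locally in measure. By uniqueness for the linear equation, the map is continuous. Schauder's theorem gives a fixed point.

The chain rule is valid for solutions in this class, and \eqref{barrier} controls large momenta. We now use four multipliers.
\begin{itemize}
\item Testing with functions of $(t,x)$ gives the continuity equations.
\item Test with $m_a\omega$ and add the energy identity for the fields. The work terms cancel because $\zeta_\eta$ is even, and the collision term vanishes by Lemma \ref{lemA}. The viscosity contributes $\eta\sum_am_a\iint F_a\Delta\omega\le C\eta$.
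\item Test with $\log(F_a+\lambda)$ and let $\lambda\to0$. This first shows that $\nabla_{x,p}\sqrt{F_a}\in L^2$. Symmetrizing in $(a,p)\leftrightarrow(b,q)$ then gives the entropy inequality.
\item Test with $\Theta_\xi(F_a)$. The viscosity contributes $\eta\int\big(|\Theta_{\xi\xi}||\nabla_{x,p}F_a|^2+(\Delta_{x,p}\Theta)(F_a)\big)$. Dropping the first term gives the last assertion.\qedhere
\end{itemize}
\end{proof}

\end{document}
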